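\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\rh}{\triangleright}
\newcommand{\lh}{\triangleleft}
\newcommand{\vto}{\rightsquigarrow}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cotr}{cotr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\title{Traces and cotraces without dualizability}
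\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barhite proved that traces and cotraces along a dualizable 1-cell are adjoint with respect to a pairing between a coshadow and two shadows. We show that dualizability can be dropped, and that the resulting adjointness is equivalent to the pairing axiom. We also construct a universal pairing from an arbitrary coshadow and shadow. Adjointness determines the cotrace in the Morita bicategory, but we show that it need not do so in general. As applications we obtain a rigorous string diagram calculus for pairings, and a trace formula of Lipman's type in every bidegree, with no flatness or finite generation hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A trace requires some finiteness, but the finiteness can belong to the operator instead of the object on which it acts. If $F$ is any right module over a ring $S$, a tensor $\sum x_i\otimes\varphi_i$ in $F\otimes_S\Hom_S(F,S)$ has a trace $\sum[\varphi_i(x_i)]$ in $S/[S,S]$. Going the other way, a central element $z\in S$ has a \emph{cotrace}, the endomorphism $x\mapsto xz$ of $F$. The two constructions are adjoint, in the sense that applying the cotrace of $z$ to a tensor multiplies its trace by $z$. Nothing here asks $F$ to be finitely generated or projective.

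For finitely generated projective $F$, Lipman \cite[Proposition 4.5.4]{Lip} proved an adjointness of this kind for the pairings $\HH^n\otimes\HH_n\to\HH_0$ that underlie his theory of residues. Barhite \cite{Bar} placed the case $n=0$ in a general framework. He introduced coshadows and cotraces in closed bicategories, dual to Ponto's shadows and traces \cite{Pon,PS}; they have since been applied to 2-characters by Ponto and Wheeler \cite{PW}. The main theorem of \cite{Bar}, recalled as Corollary~\ref{cor:barhite} below, starts from a pairing
\[
\rho:\sC(M)\otimes\sH(N)\to\sK(M\odot N)
\]
between a coshadow $\sC$ and shadows $\sH,\sK$, two dualizable 1-cells $F$ and $G$, and four 2-cells subject to a relation. It concludes that a hexagon made of one cotrace and three traces commutes. We know of no later improvement of that theorem.

We remove the dualizability hypotheses and prove a converse. For any 1-cell $F$ there is a comparison map $\mu:F\odot(F\rh M)\to F\rh(F\odot M)$, invertible when $F$ is right dualizable. In general, a trace needs a lift through $\mu$ and a cotrace needs an extension along $\mu$. Accordingly, a 2-cell $u:Q\to F\odot(F\rh P)$ has a trace $\sH(Q)\to\sH(P)$, and there is always a cotrace $\sC(M)\to\sC(F\rh(F\odot M))$. The following is part of Theorem~\ref{thm:interplay}.

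\begin{thm}\label{thm:intro}
Let $\rho$ be any natural family of maps as above, and let $F$ be any 1-cell. Then $\rho$ satisfies the pairing axiom at $F$ if and only if
\[
\begin{tikzcd}[column sep=large]
\sC(M)\otimes\sH(Q)\arrow[r,"1\otimes\tr(u)"]\arrow[d,"\cotr\otimes1"'] & \sC(M)\otimes\sH(P)\arrow[dd,"\rho"]\\
\sC(F\rh(F\odot M))\otimes\sH(Q)\arrow[d,"\rho"'] & \\
\sK((F\rh(F\odot M))\odot Q)\arrow[r,"\tau_u"'] & \sK(M\odot P)
\end{tikzcd}
\]
commutes for all $M,P,Q$ and $u$. Here $\tau_u$ is a trace determined by $u$.
\end{thm}

The 1-cell $G$ and the relation among the 2-cells have disappeared, and Barhite's hexagon follows by composing with one further trace. The passage to all 1-cells is needed for the converse: the conclusion of his theorem can hold for a family $\rho$ that is not a pairing (Example~\ref{ex:strict}).

One would next like to know whether pairings exist, and whether adjointness characterizes the cotrace. We answer both questions.

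\begin{thm}\label{thm:intro2}
On a small closed bicategory, with values in a complete, cocomplete and biclosed monoidal category, any two of $\sC,\sH,\sK$ determine a universal third together with a universal pairing. In the Morita bicategory, adjointness to traces determines the cotrace. In contrast, there is a closed bicategory with four 1-cells, and a set-valued coshadow on it, for which no choice of shadows and pairing determines the cotrace.
\end{thm}

There are two applications. The string diagrams of \cite{Bar} serve there as a guide and not as proofs, and they cannot depict the objects in the main theorem. We show that a pairing amounts to an ordinary shadow on a larger bicategory, so that the calculus of Ponto and Shulman applies to it. We also prove the adjointness for the cap products $\HH^p\otimes\HH_q\to\HH_{q-p}$, for all $p$ and $q$ and over any commutative ground ring. Here $F$ may be any bounded complex of bimodules that are projective on the right. The closest earlier results we know are Lipman's and the derived invariance of the cap product due to Armenta and Keller \cite{AK}.

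Two of our tools come from monoidal categories. Taking the trace of a factorization, without dualizing the object, is the idea behind the thick morphisms of Stolz and Teichner \cite{ST}. Our whiskering of elements of a coshadow is the bicategorical form of a construction of Pastro and Street \cite[\S4]{PaS}, who identify the center of a convolution category with the category of strong Tambara modules. On a bicategory with one 0-cell, the coshadow axioms are their axioms for an object of that center.

Sections~\ref{sec:trace} and \ref{sec:cotrace} define traces and cotraces along arbitrary 1-cells and compare them with the usual ones. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:interplay} and Theorem~\ref{thm:intro2} in Section~\ref{sec:universal}. Sections~\ref{sec:strings} and \ref{sec:hochschild} contain the applications.

\section{Duality and trace}\label{sec:trace}

Throughout, $\sB$ is a closed bicategory \cite[Definition 16.3.1]{MS}. We compose 1-cells in diagrammatic order, write $XY$ for $X\odot Y$ and $U$ for any unit 1-cell, and suppress associators and unitors. Juxtaposition also denotes whiskering, and it binds more tightly than $\circ$, $\rh$ and $\lh$. The adjunctions
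\[
\sB(Y,Z\lh X)\cong\sB(XY,Z)\cong\sB(X,Y\rh Z)
\]
have counits $\ev$ and units $\coev$. They give the usual isomorphisms
\begin{gather*}
t:XY\rh Z\cong X\rh(Y\rh Z),\qquad t:Z\lh XY\cong(Z\lh X)\lh Y,\\
a:(Y\rh Z)\lh X\cong Y\rh(Z\lh X),\qquad \bar r:M\cong U\rh M,\qquad \bar l:M\cong M\lh U,
\end{gather*}
each characterized by its compatibility with $\ev$. We write
\[
\mu:A(X\rh Z)\to X\rh AZ
\]
for the transpose of $A\,\ev$. It is invertible if $X$ is right dualizable \cite[\S16.4]{MS}, \cite[\S3]{Bar}.

\begin{defn}[\cite{Pon,PS}]
A \textbf{shadow} with values in a category $\bT$ consists of functors $\sH:\sB(R,R)\to\bT$ and natural isomorphisms $\theta_{X,Y}:\sH(XY)\to\sH(YX)$ such that
\begin{equation}\label{eq:shadow}
\theta_{XY,W}=\theta_{Y,WX}\,\theta_{X,YW},\qquad \theta_{U,X}=\theta_{X,U}=1.
\end{equation}
A \textbf{morphism of shadows} is a family of natural transformations commuting with $\theta$.
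\end{defn}

Taking $W=U$ shows that $\theta_{Y,X}=\theta_{X,Y}^{-1}$. If $F$ has a right dual $F^*$, with coevaluation $\eta:U\to FF^*$ and evaluation $\varepsilon:F^*F\to U$, then Ponto's trace of $\xi:QF\to FP$ is
\[
\tr_F(\xi)=\sH(\varepsilon P)\,\theta_{FP,F^*}\,\sH(\xi F^*\circ Q\eta):\sH(Q)\to\sH(P).
\]
By \cite[Proposition 7.5]{PS}, if $G$ is also right dualizable and $\delta:PG\to GZ$, then
\begin{equation}\label{eq:composite}
\tr_{FG}(F\delta\circ\xi G)=\tr_G(\delta)\tr_F(\xi).
\end{equation}

\begin{defn}
Let $F$ be any 1-cell. For $u:Q\to FY$ and $v:YF\to P$, put
\[
\tr(u,v)=\sH(v)\,\theta_{F,Y}\,\sH(u):\sH(Q)\to\sH(P).
\]
A \textbf{trace datum} on $F$ is a 2-cell $u:Q\to F(F\rh P)$. Its \textbf{trace} is $\tr(u)=\tr(u,\ev)$, and its \textbf{underlying 2-cell} is $F\,\ev\circ uF:QF\to FP$.
\end{defn}

\begin{lem}\label{lem:trace}
Let $F$ be right dualizable. Every $\xi:QF\to FP$ underlies exactly one trace datum. Moreover $\tr(u,v)=\tr_F(Fv\circ uF)$ for all $u$ and $v$ as above.
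\end{lem}

\begin{proof}
A trace datum $u$ has underlying 2-cell $\xi$ exactly when $\mu\circ u$ is the transpose of $\xi$, and $\mu$ is invertible.

Now let $\xi=Fv\circ uF$ and $\bar v=vF^*\circ Y\eta:Y\to PF^*$. Then $\xi F^*\circ Q\eta=F\bar v\circ u$. By \eqref{eq:shadow} and naturality of $\theta$,
\[
\sH(\varepsilon P)\theta_{FP,F^*}=\sH(\varepsilon P)\theta_{P,F^*F}\theta_{F,PF^*}=\sH(P\varepsilon)\theta_{F,PF^*}.
\]
Hence $\tr_F(\xi)=\sH(P\varepsilon\circ\bar vF)\theta_{F,Y}\sH(u)$, and $P\varepsilon\circ\bar vF=v$ by a triangle identity.
\end{proof}

\section{Coshadows and cotraces}\label{sec:cotrace}

\begin{defn}[{\cite[\S4]{Bar}}]
A \textbf{coshadow} with values in $\bT$ consists of functors $\sC:\sB(R,R)\to\bT$ and natural isomorphisms $\vartheta_{X,Z}:\sC(X\rh Z)\to\sC(Z\lh X)$ such that
\begin{align}
\vartheta_{X,P\lh A}^{-1}\,\sC(t)\,\vartheta_{AX,P}&=\sC(a)\,\vartheta_{A,X\rh P}\,\sC(t),\label{eq:C1}\\
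\vartheta_{U,M}\,\sC(\bar r)&=\sC(\bar l).\label{eq:C2}
\end{align}
Morphisms of coshadows are families of natural transformations commuting with $\vartheta$.
\end{defn}

We compute with generalized elements. Thus ``$c\in\sC(M)$'' means a morphism $c:J\to\sC(M)$ with arbitrary domain. When $\bT$ is monoidal, $\rho(c,y)$ means $\rho\circ(c\otimes y)$. An identity that holds for all elements is an identity of morphisms in $\bT$, since $c$ and $y$ may be taken to be identity maps.

\subsection{Virtual 2-cells}

For parallel 1-cells $X$ and $Z$, we call an element of $\sC(X\rh Z)$ a \textbf{virtual 2-cell} $c:X\vto Z$. Functoriality of $\rh$ defines its composite $f\circ c\circ g$ with 2-cells $g:X'\to X$ and $f:Z\to Z'$. We identify elements of $\sC(M)$ with virtual 2-cells $U\vto M$ by means of $\bar r$. In particular, $c:X\vto Z$ can also be read as a virtual 2-cell $c^\flat:U\vto X\rh Z$.

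Let
\[
\omega_B:X\rh Z\to XB\rh ZB,\qquad \omega^A:Z\lh X\to AZ\lh AX
\]
be the transposes of $\ev\,B$ and $A\,\ev$. We whisker virtual 2-cells by the rules
\[
cB=\sC(\omega_B)c:XB\vto ZB,\qquad Ac=\vartheta^{-1}\sC(\omega^A)\vartheta c:AX\vto AZ.
\]
For $c\in\sC(M)$, equation \eqref{eq:C2} gives
\begin{equation}\label{eq:Fc}
\vartheta(Ac)=\sC(\coev)c\in\sC(AM\lh A).
\end{equation}

\begin{lem}\label{lem:whisker}
Let $c:X\vto Z$. The following hold whenever the terms are defined.
\begin{enumerate}
\item $(f\circ c\circ g)B=fB\circ cB\circ gB$ and $A(f\circ c\circ g)=Af\circ Ac\circ Ag$.
\item $Zh\circ cB=cB'\circ Xh$ for $h:B\to B'$, and $gZ\circ Ac=A'c\circ gX$ for $g:A\to A'$.
\item $cU=c=Uc$, \ $(cB)B'=c(BB')$ and $A'(Ac)=(A'A)c$.
\item $(Ac)B=A(cB)$.
\item For $d:X\vto Y\rh Z$ we have $\ev\circ dY=\sC(t^{-1})d$; in particular $c=\ev\circ c^\flat X$. For $d:Y\vto Z\lh X$ we have $\vartheta(\ev\circ Xd)=\sC(t^{-1})\vartheta d$.
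\end{enumerate}
\end{lem}

\begin{proof}
In the statements (1), (2), (3) and (5) about right whiskering, each side is obtained by applying $\sC$ to a 2-cell between hom-objects, and the two 2-cells have the same transpose. In (1) that transpose is $(f\circ\ev\circ(X\rh Z)g)B$, in (2) it is $\ev\odot h$, in (3) it is $\ev$ or $\ev\,BB'$, and in (5) it is $\ev\circ\ev\,Y$. After conjugating by the natural isomorphism $\vartheta$, the statements about left whiskering are the mirror images of these.

For (4), let $\nu_{X,Z}:X\rh Z\to(X\rh AZ)\lh A$ be the transpose of $\mu$. Comparing transposes gives $t\circ\omega^A=\coev\lh X$ and $a\circ\nu_{X,Z}=X\rh\coev$. Now \eqref{eq:C1} with $P=AZ$ yields
\[
\sC(a)\,\vartheta\,\sC(t)(Ac)=\vartheta^{-1}\sC(t\circ\omega^A)\vartheta c=\sC(X\rh\coev)c,
\]
and so
\begin{equation}\label{eq:nu}
\vartheta\,\sC(t)(Ac)=\sC(\nu_{X,Z})c.
\end{equation}
Applying this to $cB$ gives
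\[
\vartheta\,\sC(t)(A(cB))=\sC(\nu_{XB,ZB}\circ\omega_B)c.
\]
On the other hand $t\circ\omega_B=(A\rh\omega_B)\circ t$, so naturality of $\vartheta$ and \eqref{eq:nu} give
\[
\vartheta\,\sC(t)((Ac)B)=\sC((\omega_B\lh A)\circ\nu_{X,Z})c.
\]
The two 2-cells $X\rh Z\to(XB\rh AZB)\lh A$ appearing here are both the double transpose of $A\,\ev\,B$. Since $\vartheta\,\sC(t)$ is invertible, (4) follows.
\end{proof}

\subsection{The cotrace}

\begin{defn}
Let $F$ be any 1-cell. A \textbf{cotrace datum} on $F$ is a 2-cell $w:F\rh FM\to N$. Its \textbf{cotrace} is
\[
\cotr(w):\sC(M)\xrightarrow{\sC(\coev)}\sC(FM\lh F)\xrightarrow{\vartheta^{-1}}\sC(F\rh FM)\xrightarrow{\sC(w)}\sC(N).
\]
Its \textbf{underlying 2-cell} $F\rh M\to N\lh F$ is the transpose of $w\circ\mu$.
\end{defn}

By \eqref{eq:Fc} we have $\cotr(w)c=\sC(w)(Fc)$. The cotrace in Theorem~\ref{thm:intro} is $\cotr(1)$, that is, $c\mapsto Fc$.

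For right dualizable $F$ and $\gamma:F\rh M\to N\lh F$, Barhite defines $\cotr_F(\gamma)$ as the composite
\begin{multline*}
\sC(M)\xrightarrow{\varepsilon^*}\sC(F^*F\rh M)\xrightarrow{t}\sC(F^*\rh(F\rh M))\xrightarrow{\gamma_*}\sC(F^*\rh(N\lh F))\\
\xrightarrow{\vartheta}\sC((N\lh F)\lh F^*)\xrightarrow{t^{-1}}\sC(N\lh FF^*)\xrightarrow{\eta^*}\sC(N),
\end{multline*}
where the first and last arrows include $\bar r$ and $\bar l^{-1}$.

\begin{prop}\label{prop:cotrace}
If $F$ is right dualizable, every $\gamma:F\rh M\to N\lh F$ underlies exactly one cotrace datum $w$, and $\cotr(w)=\cotr_F(\gamma)$.
\end{prop}

\begin{proof}
The first claim holds because $\mu$ is invertible. Let $c\in\sC(M)$. By Lemma~\ref{lem:whisker}(5), the first two arrows take $c$ to a virtual 2-cell $d:F^*\vto F\rh M$ with $\ev\circ dF=c\circ\varepsilon$. By parts (5) and (1), the next three take $d$ to
\[
\vartheta(\ev\circ F(\gamma\circ d))=\vartheta(w\circ\mu\circ Fd).
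\]
By naturality of $\vartheta$ and \eqref{eq:C2}, the last arrow takes this to $w\circ e$, where $e=\mu\circ Fd\circ\eta:U\vto F\rh FM$. It remains to show that $e=(Fc)^\flat$, or equivalently that $\ev\circ eF=Fc$. Parts (1) and (4) give
\[
\ev\circ eF=F\,\ev\circ F(dF)\circ\eta F=F(c\circ\varepsilon)\circ\eta F=Fc\circ F\varepsilon\circ\eta F=Fc.\qedhere
\]
\end{proof}

\section{Interplay between traces and cotraces}\label{sec:interplay}

From now on $\bT$ is monoidal, $\sC$ is a coshadow, and $\sH$ and $\sK$ are shadows, all with values in $\bT$. A \textbf{product} is a family of maps $\rho:\sC(M)\otimes\sH(N)\to\sK(MN)$ natural in $M$ and $N$. A product lets a virtual 2-cell $c:X\vto Z$ act on $y\in\sH(XY)$ by
\[
c\cdot y=\sK(\ev\,Y)\rho(c,y)\in\sK(ZY).
\]
For $c\in\sC(M)$ this is $\rho(c,y)$. Naturality of $\rho$ and the defining properties of $\ev$ and $\omega_B$ give
\begin{equation}\label{eq:action}
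\begin{gathered}
(f\circ c\circ g)\cdot y=\sK(fY)\bigl(c\cdot\sH(gY)y\bigr),\\
c\cdot\sH(Xh)y=\sK(Zh)(c\cdot y),\qquad (cB)\cdot y=c\cdot y,
\end{gathered}
\end{equation}
where $y\in\sH(XBY)$ in the last identity.

\begin{defn}
A product satisfies the \textbf{pairing axiom at $F$} if, for all $c:F\vto Z$ and $y\in\sH(FY)$,
\begin{equation}\label{eq:pairing}
c\cdot y=\sK(\ev\,Y)\,\theta_{(Z\lh F)Y,F}\,\rho(\vartheta c,\theta_{F,Y}y).
\end{equation}
A \textbf{pairing} in the sense of \cite[\S6]{Bar} is a product that satisfies this axiom at every 1-cell.
\end{defn}

Let $u:Q\to F(F\rh P)$ be a trace datum, and abbreviate $Y=F\rh P$ and $N_0=F\rh FM$. We define $\tau_u$ to be the $\sK$-trace
\[
\tau_u=\tr(\ev\,Y\circ N_0u,\ M\,\ev):\ \sK(N_0Q)\to\sK(FMY)\xrightarrow{\theta}\sK(MYF)\to\sK(MP).
\]

\begin{thm}\label{thm:interplay}
For a product $\rho$ and an arbitrary 1-cell $F$, the following are equivalent.
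\begin{enumerate}
\item[(a)] $\rho$ satisfies the pairing axiom at $F$.
\item[(b)] For all $c:X\vto Z$ and $y\in\sH(FXY)$,
\[
\theta_{F,ZY}(Fc\cdot y)=c\cdot\theta_{F,XY}y.
\]
\item[(c)] For all $M$ and every trace datum $u:Q\to F(F\rh P)$,
\[
\tau_u\circ\rho\circ(\cotr(1)\otimes1)=\rho\circ(1\otimes\tr(u)).
\]
\item[(d)] Let $u:Q\to F(F\rh P)$ and $w:F\rh FM\to N$ be any 2-cells, and let $g$ and $h$ be morphisms of $\bT$ with $g\circ\sK(wQ)=h\circ\tau_u$. Then the following commutes:
\[
\begin{tikzcd}[row sep=1.6em]
&\sC(M)\otimes\sH(Q)\arrow[dl,"\cotr(w)\otimes1"']\arrow[dr,"1\otimes\tr(u)"]&\\
\sC(N)\otimes\sH(Q)\arrow[d,"\rho"']&&\sC(M)\otimes\sH(P)\arrow[d,"\rho"]\\
\sK(NQ)\arrow[dr,"g"']&&\sK(MP)\arrow[dl,"h"]\\
&W&
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

\begin{proof}
We compare each condition with the case $X=U$ of (b), namely
\begin{equation}\label{eq:slide}
\theta_{F,MY}(Fc\cdot y)=\rho(c,\theta_{F,Y}y)\qquad(c\in\sC(M),\ y\in\sH(FY)).
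\end{equation}

Assume (a), and apply \eqref{eq:pairing} to $Fc:F\vto FM$. By \eqref{eq:Fc} and naturality of $\rho$ and $\theta$,
\[
Fc\cdot y=\sK((\ev\circ F\,\coev)Y)\,\theta_{MY,F}\,\rho(c,\theta_{F,Y}y).
\]
Since $\ev\circ F\,\coev=1$, this is \eqref{eq:slide}. Conversely, assume \eqref{eq:slide} and let $c:F\vto Z$. Put $M=Z\lh F$ and $c'=\vartheta c\in\sC(M)$. Then $\ev\circ Fc'=c$, because
\[
\vartheta(\ev\circ Fc')=\sC(\ev\lh F)\,\sC(\coev)c'=c'.
\]
Applying $\sK(\ev\,Y)\theta_{MY,F}$ to \eqref{eq:slide} for $c'$ therefore gives \eqref{eq:pairing}.

Next we deduce (b) from \eqref{eq:slide}. Lemma~\ref{lem:whisker} gives $c=\ev\circ c^\flat X$ and $Fc=F\,\ev\circ(Fc^\flat)X$. Using \eqref{eq:action}, then naturality of the $\theta$ of $\sK$, and then \eqref{eq:slide}, we get
\begin{align*}
\theta_{F,ZY}(Fc\cdot y)&=\theta_{F,ZY}\,\sK(F\,\ev\,Y)(Fc^\flat\cdot y)\\
&=\sK(\ev\,YF)\,\theta_{F,(X\rh Z)XY}(Fc^\flat\cdot y)\\
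&=\sK(\ev\,YF)\,\rho(c^\flat,\theta_{F,XY}y)=c\cdot\theta_{F,XY}y.
\end{align*}

To deduce (c) from \eqref{eq:slide}, let $Y=F\rh P$ and $y\in\sH(Q)$. Then
\begin{align*}
\tau_u\,\rho(Fc,y)&=\sK(M\,\ev)\,\theta_{F,MY}(Fc\cdot\sH(u)y)\\
&=\sK(M\,\ev)\,\rho(c,\theta_{F,Y}\sH(u)y)=\rho(c,\tr(u)y).
\end{align*}
Conversely, given any $Y$, take $Q=FY$, $P=YF$ and $u=F\,\coev$. Naturality of $\theta$ and the identity $\ev\circ\coev\,F=1$ give
\begin{equation}\label{eq:test}
\tr(u)=\theta_{F,Y},\qquad \tau_u=\theta_{F,MY}\,\sK(\ev\,Y).
\end{equation}
So (c) for this $u$ is \eqref{eq:slide}.

Finally, (c) implies (d) because
\[
g\,\rho(\cotr(w)c,y)=g\,\sK(wQ)\rho(Fc,y)=h\,\tau_u\,\rho(Fc,y)=h\,\rho(c,\tr(u)y),
\]
and (c) is the case $w=1$, $g=\tau_u$, $h=1$ of (d).
\end{proof}

If $\bT$ has pushouts, every pair $u,w$ admits a universal choice of $g$ and $h$ in (d). The relation imposed on $g$ and $h$ is a sufficient one; we do not claim that an individual hexagon can commute only for that reason.

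The ``only if'' part of the next statement is the main theorem of \cite{Bar}, except that there the pairing axiom is assumed at all 1-cells.

\begin{cor}\label{cor:barhite}
Let $F$ be right dualizable. A product $\rho$ satisfies the pairing axiom at $F$ if and only if the following holds. For every right dualizable $G$ and all 2-cells
\[
\xi:QF\to FP,\quad \gamma:F\rh M\to N\lh F,\quad \zeta:NQFG\to FGZ,\quad \delta:MPG\to GZ
\]
such that
\begin{equation}\label{eq:square}
\zeta\circ(\ev\circ F\gamma)QFG=F\delta\circ F\,\ev\,PG\circ F(F\rh M)\xi G,
\end{equation}
we have
\[
\tr_{FG}(\zeta)\circ\rho\circ(\cotr_F(\gamma)\otimes1)=\tr_G(\delta)\circ\rho\circ(1\otimes\tr_F(\xi)).
\]
\end{cor}

\begin{proof}
Let $u$ and $w$ be the data with underlying 2-cells $\xi$ and $\gamma$. Then $\tr(u)=\tr_F(\xi)$ and $\cotr(w)=\cotr_F(\gamma)$, by Lemma~\ref{lem:trace} and Proposition~\ref{prop:cotrace}. Put
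\[
\kappa=\ev\,P\circ N_0\xi:N_0QF\to FMP,
\]
so that $\tau_u=\tr_F(\kappa)$ by Lemma~\ref{lem:trace}. We have $\ev\circ F\gamma=w\circ\mu$ and $F\,\ev=\ev\circ\mu F$, and $\mu$ is invertible. So \eqref{eq:square} is equivalent to $\zeta\circ wQFG=F\delta\circ\kappa G$. Taking traces and using \eqref{eq:composite}, we obtain
\[
\tr_{FG}(\zeta)\circ\sK(wQ)=\tr_G(\delta)\circ\tau_u.
\]
The conclusion is now an instance of Theorem~\ref{thm:interplay}(d).

Conversely, the choices $w=1$, $G=U$, $Z=MP$, $\delta=1$ and $\zeta=\kappa$ satisfy \eqref{eq:square}, and for them the conclusion is Theorem~\ref{thm:interplay}(c).
\end{proof}

\begin{example}\label{ex:morita}
In the Morita bicategory of algebras over a commutative ring $k$, take $\sC=\HH^0$, $\sH=\sK=\HH_0$ and $\rho(m,[n])=[m\otimes n]$. Virtual 2-cells are bimodule maps, and $c\cdot[x\otimes y]=[c(x)\otimes y]$, so \eqref{eq:slide} holds. For any bimodule $F$, the identity of $F\otimes_S\Hom_S(F,S)$ is a trace datum, and $\cotr(1)$ sends $m$ to $x\mapsto x\otimes m$. Theorem~\ref{thm:interplay}(c) with $M=S$ is the adjointness described at the start of the paper.
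\end{example}

\begin{example}\label{ex:strict}
Dualizable 1-cells do not detect the pairing axiom. Let $\sB$ have one 0-cell, with the natural numbers as 1-cells, composition $+$, and a unique 2-cell $m\to n$ when $m\ge n$. It is closed, with $x\rh z=z\lh x=\max(z-x,0)$, and only the unit $0$ is dualizable.

Work in abelian groups. Let $\sC(0)=\mathbb Z$ and $\sC(m)=0$ otherwise, with $\vartheta=1$. Let $\sH(2)=\sK(2)=\mathbb Z$ and $\sH(n)=\sK(n)=0$ otherwise. Give $\sH$ the isomorphisms $\theta_{x,y}=(-1)^x$, and give $\sK$ identities. These are natural because every nonidentity 2-cell induces a map with zero source or target. They satisfy \eqref{eq:shadow} because $2$ is even.

The identification $\sC(0)\otimes\sH(2)=\sK(2)$ defines a product. It satisfies the pairing axiom at $0$, so the conclusion of Corollary~\ref{cor:barhite} holds for every dualizable $F$. But \eqref{eq:pairing} fails by a sign when $F=Y=Z=1$.
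\end{example}

\section{Universal pairings}\label{sec:universal}

\subsection{Existence}

In this subsection $\sB$ is small, $\bT$ is complete, and each functor $J\otimes-$ has a right adjoint $[J,-]$. Fix a coshadow $\sC$ and a shadow $\sK$. For $N\in\sB(R,R)$ put
\[
\sE(N)=\int_{M\in\sB(R,R)}[\sC(M),\sK(MN)].
\]
Evaluation gives maps $\sC(M)\otimes\sE(N)\to\sK(MN)$ natural in $M$ and $N$. Hence $c\cdot\varphi$ is defined for $\varphi\in\sE(XY)$ and satisfies \eqref{eq:action}. To give an element $\varphi\in\sE(N)$ is to give the elements $c\cdot\varphi$, for $c\in\sC(M)$, naturally in $M$. We may therefore define $\theta_{X,Y}:\sE(XY)\to\sE(YX)$ by
\begin{equation}\label{eq:thetaE}
c\cdot\theta_{X,Y}\varphi=\theta_{X,MY}(Xc\cdot\varphi)\qquad(c\in\sC(M)).
\end{equation}
We do not assert that $\theta_{N,U}$ is the identity of $\sE(N)$. Instead we let $[\sC,\sK](N)$ be the equalizer of $\theta_{N,U}$ and the identity.

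\begin{thm}\label{thm:universal}
The maps \eqref{eq:thetaE} make $[\sC,\sK]$ a shadow, and evaluation is a pairing between $\sC$, $[\sC,\sK]$ and $\sK$. For every shadow $\sH$, composition with evaluation is a bijection from morphisms of shadows $\sH\to[\sC,\sK]$ to pairings between $\sC$, $\sH$ and $\sK$.
\end{thm}

\begin{proof}
Naturality of $\theta_{X,Y}$ in $Y$ follows from \eqref{eq:action} and the naturality of the $\theta$ of $\sK$. For $g:X\to X'$, Lemma~\ref{lem:whisker}(2) gives
\[
X'c\cdot\sE(gY)\varphi=(X'c\circ g)\cdot\varphi=(gM\circ Xc)\cdot\varphi=\sK(gMY)(Xc\cdot\varphi).
\]
Applying $\theta_{X',MY}$ proves naturality in $X$. Clearly $\theta_{U,N}=1$.

Equation \eqref{eq:thetaE} has the form \eqref{eq:slide}. Our deduction of Theorem~\ref{thm:interplay}(b) from \eqref{eq:slide} used no property of the $\theta$ of $\sH$, so (b) holds for $\sE$. For $\varphi\in\sE(XYW)$ we get
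\begin{align*}
c\cdot\theta_{Y,WX}\theta_{X,YW}\varphi&=\theta_{Y,MWX}(Yc\cdot\theta_{X,YW}\varphi)\\
&=\theta_{Y,MWX}\,\theta_{X,YMW}(XYc\cdot\varphi)\\
&=\theta_{XY,MW}(XYc\cdot\varphi)=c\cdot\theta_{XY,W}\varphi.
\end{align*}
This is the first identity of \eqref{eq:shadow}. Its case $W=U$ reads $\theta_{XY,U}=\theta_{Y,X}\theta_{X,Y}$, and therefore $\theta_{X,Y}\theta_{XY,U}=\theta_{YX,U}\theta_{X,Y}$. It follows that the maps $\theta_{X,Y}$ restrict to the equalizers, where they are invertible and satisfy all of \eqref{eq:shadow}. Thus $[\sC,\sK]$ is a shadow.

Products $\rho$ correspond bijectively to families of natural transformations $p:\sH\to\sE$, by $\rho(c,y)=c\cdot py$. In view of \eqref{eq:thetaE}, equation \eqref{eq:slide} says that $c\cdot\theta\,py=c\cdot p\,\theta y$. By Theorem~\ref{thm:interplay}, then, $\rho$ is a pairing if and only if $p$ commutes with $\theta$. In that case $\theta_{N,U}\,p=p\,\theta_{N,U}=p$, so $p$ factors uniquely through $[\sC,\sK]$. This gives the bijection. Evaluation itself corresponds to the inclusion $[\sC,\sK]\to\sE$.
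\end{proof}

\begin{example}
The categorical trace $\sC(M)=\sB(U,M)$ of Ganter and Kapranov \cite{GK} is a set-valued coshadow \cite[\S4]{Bar}. Its virtual 2-cells are the ordinary 2-cells. The Yoneda lemma identifies $\sE$ with $\sK$, compatibly with $\theta$. So the pairings between $\sC$, $\sH$ and $\sK$ are exactly the maps $\rho(c,y)=\sK(cN)py$, where $p:\sH\to\sK$ is a morphism of shadows. In particular every set-valued shadow has a canonical pairing with the categorical trace, and for it Theorem~\ref{thm:interplay}(b)--(d) hold unconditionally.
\end{example}

\begin{prop}\label{prop:others}
Suppose also that $\bT$ is cocomplete and that each $-\otimes J$ has a right adjoint. For fixed $\sH$ and $\sK$, the set of pairings is a representable functor of $\sC$. For fixed $\sC$ and $\sH$, it is a corepresentable functor of $\sK$.
\end{prop}

\begin{proof}
Adjoin formal isomorphisms $\theta_{X,Y}$ to $\coprod_R\sB(R,R)$, and impose naturality and \eqref{eq:shadow}. Shadows are the functors out of the resulting small category, and coshadows have a similar description (compare \cite{HR,PaS}). So shadows and coshadows form complete and cocomplete categories. Evaluation at a 1-cell has both adjoints, given by Kan extension.

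It follows that each set $\bT(\sC(M)\otimes\sH(N),\sK(L))$ is representable in $\sC$ and corepresentable in $\sK$. The set of pairings is the equalizer of two maps between small products of such sets; the maps express naturality and \eqref{eq:pairing}, and they are natural in $\sC$ and $\sK$. Small limits of representable functors are representable here, and likewise for corepresentable ones.
\end{proof}

\subsection{Recovering cotraces from traces}

Equation \eqref{eq:thetaE} defines the traces of $[\sC,\sK]$ in terms of cotraces. In the Morita bicategory one can also go back.

\begin{prop}\label{prop:morita}
In Example~\ref{ex:morita}, let $F$ be any $(R,S)$-bimodule and $m\in\HH^0(S,M)$. Then $\cotr(1)m$ is the only $d\in\HH^0(R,F\rh FM)$ such that $\tau_u\rho(d,y)=\rho(m,\tr(u)y)$ for all trace data $u$ on $F$ and all $y$.
\end{prop}

\begin{proof}
The element $\cotr(1)m$ has this property by Theorem~\ref{thm:interplay}. Conversely, by \eqref{eq:test} the property determines $d\cdot y$ for every $Y$ and every $y\in\HH_0(R,FY)$. Take $Y=S\otimes_kR$. Then $\HH_0(R,ZY)\cong Z$ naturally in $Z$, and $y\mapsto d\cdot y$ becomes the bimodule map $d:F\to FM$ itself.
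\end{proof}

One might hope that the same is true for every coshadow, given a good enough pairing. The following shows that it is not, and completes the proof of Theorem~\ref{thm:intro2}.

\begin{thm}\label{thm:counter}
There is a closed bicategory with one 0-cell and four 1-cells, a set-valued coshadow $\sC$, and a 1-cell $M$, such that $\sC(M)$ has two elements $+$ and $-$ and
\[
\rho(+,y)=\rho(-,y)
\]
for all set-valued shadows $\sH,\sK$, all products $\rho$, and all $y$. Consequently, for $F=U$ and any pairing, the transposition of $\sC(M)$ satisfies Theorem~\ref{thm:interplay}(c) in place of the cotrace, which is the identity.
\end{thm}

\begin{proof}
The 1-cells form the chain $0<a<1<b$, with a unique 2-cell $x\to z$ when $x\le z$. Here $1$ is the unit, $0$ is absorbing, and $xz=x$ for $x,z\in\{a,b\}$. This composition is associative. It is monotone and preserves $0$ in each variable, so it preserves all joins, and the bicategory is closed.

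Let $\sC(0)=\sC(a)=\{+,-\}$, with the identity map between them, and let $\sC(1)=\sC(b)$ be a point. Each of the inequalities $1\le x\rh z$ and $1\le z\lh x$ is equivalent to $x\le z$. Hence $\sC(x\rh z)=\sC(z\lh x)$. We take $\vartheta=1$, which is natural and satisfies \eqref{eq:C1} and \eqref{eq:C2} because every map in them is an identity. Let $M=a$.

Fix $y\in\sH(n)$. Put $z_\pm=\rho_{0,n}(\pm,y)\in\sK(0)$, and let $j_x:\sK(0)\to\sK(x)$ be induced by $0\le x$. Naturality of $\rho$ gives $\rho_{a,n}(\pm,y)=j_{an}z_\pm$. Since $\sC(1)$ is a point, it also gives $j_nz_+=j_nz_-$. If $n\in\{0,a\}$, then $an=n$ and we are done.

If $n\in\{1,b\}$, then $an=a$, and $j_bz_+=j_bz_-$ because $n\le b$. Naturality of $\theta$ along $a\le1$ in the second variable shows that $\theta_{0,a}=\theta_{0,1}=1$. Naturality along $0\le b$ in the first variable then shows that
\[
\theta_{b,a}:\sK(b)=\sK(ba)\to\sK(ab)=\sK(a)
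\]
satisfies $\theta_{b,a}j_b=j_a$. Therefore $j_az_+=j_az_-$.
\end{proof}

\section{String diagrams for pairings}\label{sec:strings}

We now make virtual 2-cells into actual ones, by a construction modeled on the square-zero extension of a ring by a bimodule. Fix an object $J$ of $\bT$, and consider virtual 2-cells $J\to\sC(X\rh Z)$ with this domain.

Let $\sB^+$ have the 0-cells and 1-cells of $\sB$. A 2-cell $X\to Z$ of $\sB^+$ is a 2-cell of $\sB$, or a virtual 2-cell, or a symbol $0$. Any vertical or horizontal composite that involves $0$ or two virtual 2-cells is $0$. Vertical composites with one virtual factor were defined in Section~\ref{sec:cotrace}. For $c:X\vto Z$, $h:B\to B'$ and $g:A\to A'$, we set
\[
c\odot h=Zh\circ cB,\qquad g\odot c=gZ\circ Ac.
\]
The interchange law follows from Lemma~\ref{lem:whisker}(1) and (2). Associativity and unitality follow from (1), (3) and (4). Thus $\sB^+$ is a bicategory.

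Similarly, let $\bT^+$ have as objects the pairs $(V,W)$ of objects of $\bT$. A morphism $(V,W)\to(V',W')$ is a pair of morphisms $V\to V'$ and $W\to W'$, or an \emph{odd} morphism $V\to W'$, or a symbol $0$. Composition is that of $\bT$, except that a composite involving $0$ or two odd morphisms is $0$.

A product $\rho$ defines functors
\[
\sL:\sB^+(R,R)\to\bT^+,\qquad \sL(X)=(J\otimes\sH(X),\sK(X)).
\]
On 2-cells of $\sB$ they are given componentwise, and $\sL(0)=0$. A virtual 2-cell $c:X\vto Z$ goes to the odd morphism $J\otimes\sH(X)\to\sK(Z)$ given by $y\mapsto c\cdot y$. Functoriality is \eqref{eq:action}.

\begin{thm}\label{thm:strings}
The product $\rho$ is a pairing if and only if, for every $J$, the isomorphisms $(1\otimes\theta,\theta)$ make $\sL$ a shadow on $\sB^+$.
\end{thm}

\begin{proof}
The identities \eqref{eq:shadow} hold, and so does naturality with respect to $0$ and to 2-cells of $\sB$. Since $\theta_{Y,X}=\theta_{X,Y}^{-1}$, the only remaining condition is naturality in the second variable with respect to a virtual 2-cell $c:X\vto Z$. It reads
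\[
\theta_{F,Z}(Fc\cdot y)=cF\cdot\theta_{F,X}y.
\]
By \eqref{eq:action}, this is the case $Y=U$ of Theorem~\ref{thm:interplay}(b). The general case follows from this one on replacing $c$ by $cY$, by Lemma~\ref{lem:whisker}(4) and \eqref{eq:action}.
\end{proof}

Ponto and Shulman \cite[Appendix A]{PS} assign a value to every cylindrical string diagram labeled in a bicategory with a shadow, and prove that it is invariant under deformation. Applying their theorem to $\sB^+$ and $\sL$ gives the following.

\begin{cor}
Let $\rho$ be a pairing. Consider a cylindrical string diagram from $Q$ to $P$ in which one node is labeled by a virtual 2-cell with domain $J$ and all the others by 2-cells of $\sB$. It has a value $J\otimes\sH(Q)\to\sK(P)$, and this value is invariant under deformation.
\end{cor}

Hom-objects may label strings and $\ev$ and $\coev$ may label nodes, so every map in Theorem~\ref{thm:interplay}(c) can be drawn. That identity is the deformation which takes the $F$-string around the back of the cylinder, from one side of the virtual node to the other. This calculus differs from the one with a distinguished string sketched in \cite{Bar}, which we do not formalize.

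\section{Hochschild (co)homology in all degrees}\label{sec:hochschild}

Let $k$ be a commutative ring. We work in the closed bicategory of $k$-algebras, chain complexes of bimodules, and chain maps, with the Koszul sign rule. The target $\bT$ is the category of complexes of $k$-modules.

Let $\sH(N)=\sK(N)=N/[R,N]$, with $\theta[x\otimes y]=(-1)^{|x||y|}[y\otimes x]$. Let $\sC(M)$ be the subcomplex of elements commuting with $R$. Both $\sC(X\rh Z)$ and $\sC(Z\lh X)$ are the complex of bimodule maps from $X$ to $Z$. We take $\vartheta=1$; then both sides of \eqref{eq:C1} are the currying isomorphism. The product $\rho(m,[n])=[m\otimes n]$ is a pairing. Indeed $(Fm)(x)=(-1)^{|m||x|}x\otimes m$, so both sides of \eqref{eq:slide} send $(m,[x\otimes y])$ to $(-1)^{|x||y|}[m\otimes y\otimes x]$.

Let $B_R$ be the bar resolution, with $R^{\otimes(n+2)}$ in degree $n$. It has an augmentation $e:B_R\to R$ and a comultiplication $\Delta:B_R\to B_RB_R$,
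\[
\Delta(r_0|\cdots|r_{n+1})=\sum_{i=0}^n(r_0|\cdots|r_i|1)\otimes(1|r_{i+1}|\cdots|r_{n+1}),
\]
for which $e$ is a counit. The Hochschild complexes are
\[
C^\bullet(R,M)=\sC(B_R\rh M),\qquad C_\bullet(R,N)=\sH(B_RN).
\]
A cochain is thus a virtual 2-cell $f:B_R\vto M$, and the cap product is
\[
f\cap x=B_Rf\cdot\sH(\Delta N)x\in C_\bullet(R,MN).
\]

Let $F$ be a complex of $(R,S)$-bimodules. We call $F$ \textbf{admissible} if $Fe:FB_S\to F$ is a homotopy equivalence of complexes of right $S$-modules. This condition involves only the right action. It holds for $S$ and is preserved by sums, retracts, shifts and cones. So every bounded complex of bimodules that are projective on the right is admissible, whatever their size.

\begin{lem}\label{lem:comparison}
If $F$ is admissible, composition with $Fe:FB_S\to F$, and composition with $Fee:FB_SB_S\to F$, are bijections on homotopy classes of bimodule maps out of $B_RF$.
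\end{lem}

\begin{proof}
Both maps are homotopy equivalences of complexes of right $S$-modules, since $Fee=Fe\circ FeB_S$. Applying $F\rh-$ to either gives a map of complexes of $R$-bimodules whose cone $D$ is contractible over $k$. By adjunction, it suffices to show that $\Hom_{R\text{-}R}(B_R,D)$ is acyclic. The filtration of $B_R$ by degree exhibits this complex as the limit of a tower of surjections. The successive kernels are shifts of the contractible complexes $\Hom_k(R^{\otimes n},D)$, so the limit is acyclic.
\end{proof}

For admissible $F$, the lemma provides a bimodule map
\[
\beta:B_RF\to FB_S\qquad\text{with}\qquad Fe\circ\beta\simeq eF,
\]
unique up to homotopy. Given $u:Q\to FY$ and $v:YF\to P$, define
\[
\tr_\bullet(u,v)=\tr(\beta Y\circ B_Ru,\ B_Sv):C_\bullet(R,Q)\to C_\bullet(S,P).
\]
For a trace datum $u$, with $Y=F\rh P$ and $N_0=F\rh FM$, put
\[
\tr_\bullet(u)=\tr_\bullet(u,\ev),\qquad \tau_{u,\bullet}=\tr_\bullet(\ev\,Y\circ N_0u,\ M\,\ev).
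\]
Define $\cotr^\bullet:C^\bullet(S,M)\to C^\bullet(R,N_0)$ by $\cotr^\bullet f=\sC(t)(Ff\circ\beta)$. By Lemma~\ref{lem:whisker}(5),
\begin{equation}\label{eq:highercotr}
\ev\circ(\cotr^\bullet f)F=Ff\circ\beta.
\end{equation}
These are chain maps, and up to homotopy they do not depend on $\beta$.

\begin{thm}\label{thm:hochschild}
Let $R$ and $S$ be any $k$-algebras, $F$ an admissible complex of $(R,S)$-bimodules, $M$ a complex of $S$-bimodules, and $u:Q\to F(F\rh P)$ a trace datum. The two chain maps $C^\bullet(S,M)\otimes C_\bullet(R,Q)\to C_\bullet(S,MP)$ given by
\[
\tau_{u,\bullet}(\cotr^\bullet f\cap x)\qquad\text{and}\qquad f\cap\tr_\bullet(u)x
\]
are chain homotopic. In particular they agree in $\HH_{q-p}(S,M\otimes_SP)$ for all $f\in\HH^p(S,M)$ and $x\in\HH_q(R,Q)$.
\end{thm}

\begin{proof}
Let $Y=F\rh P$. For a chain map of bimodules $\ell:B_RF\to FB_SB_S$, put
\[
\Phi_\ell(f,x)=\sH(B_SM\,\ev)\,\theta_{F,B_SMY}\bigl(FB_Sf\cdot\sH(\ell Y\circ B_Ru)x\bigr).
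\]
Homotopic maps $\ell$ give homotopic chain maps $\Phi_\ell$. We shall use
\[
\ell_1=\beta B_S\circ B_R\beta\circ\Delta F,\qquad \ell_2=F\Delta\circ\beta.
\]

By \eqref{eq:highercotr} and Lemma~\ref{lem:whisker},
\[
\beta M\circ B_R\,\ev\circ B_R(\cotr^\bullet f)F=\beta M\circ B_RFf\circ B_R\beta=FB_Sf\circ\beta B_S\circ B_R\beta.
\]
Together with \eqref{eq:action}, this gives $\tau_{u,\bullet}(\cotr^\bullet f\cap x)=\Phi_{\ell_1}(f,x)$. On the other side, \eqref{eq:action} and naturality of $\theta$ give
\[
f\cap\tr_\bullet(u)x=\sH(B_SM\,\ev)\bigl(B_Sf\cdot\theta_{F,B_SB_SY}\,\sH(\ell_2Y\circ B_Ru)x\bigr).
\]
This equals $\Phi_{\ell_2}(f,x)$ by Theorem~\ref{thm:interplay}(b), applied to the virtual 2-cell $B_Sf$.

It remains to compare $\ell_1$ and $\ell_2$. We have $Fee\circ\ell_2=Fe\circ\beta\simeq eF$, and
\[
Fee\circ\ell_1=(Fe\circ\beta)\circ B_R(Fe\circ\beta)\circ\Delta F\simeq eF\circ B_ReF\circ\Delta F=eF.
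\]
Hence $\ell_1\simeq\ell_2$ by Lemma~\ref{lem:comparison}.
\end{proof}

\begin{example}
Suppose that $F$ is a single bimodule, finitely generated and projective over $S$, with dual bases $x_i$ and $x_i^*$. For $r\in R$ write $r^{ij}=x_i^*(rx_j)$. One may take $\beta$ to be the left $R$-linear map
\[
(1|r_1|\cdots|r_n|1)\otimes x\longmapsto\sum x_{i_0}\otimes\bigl(1\,|\,r_1^{i_0i_1}|\cdots|\,r_n^{i_{n-1}i_n}\,|\,x_{i_n}^*(x)\bigr).
\]
It commutes with the face maps because $\sum_ix_ix_i^*(x)=x$. For $Q=R$, $P=S$ and $u=\eta$, we obtain
\begin{align*}
\tr_\bullet(u)(r_0\otimes\cdots\otimes r_n)&=\sum r_0^{i_ni_0}\otimes r_1^{i_0i_1}\otimes\cdots\otimes r_n^{i_{n-1}i_n},\\
(\cotr^\bullet f)(r_1,\dots,r_n)(x)&=\sum x_{i_0}\otimes f\bigl(r_1^{i_0i_1},\dots,r_n^{i_{n-1}i_n}\bigr)x_{i_n}^*(x).
\end{align*}
These are the classical matrix trace and cotrace (compare \cite[\S\S1.2, 1.5]{Lod}). The case $R=\Hom_S(F,F)$ and $p=q$ of Theorem~\ref{thm:hochschild} is the setting of \cite[Proposition 4.5.4]{Lip}, and $p=q=0$ is the case obtained in \cite{Bar}.
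\end{example}

\end{document}
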